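\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Degrees of the Exceptional Components of the Spaces of\\ Degree Two Foliations in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossini and Vainsencher showed that the exceptional component of the space of codimension one foliations of degree two on $\PP^3$ has degree $168208$. We give a closed formula for the degree of the exceptional component in every codimension $q$ on every $\PP^n$. The formula extends to all components defined by two-dimensional Lie algebras. We then treat the remaining families. Combined with the classification of Corr\^ea and Muniz, this gives the degree of every irreducible component of the space of degree two foliations, in all dimensions and codimensions.

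\medskip\noindent\textbf{Keywords:} Holomorphic foliations. Exceptional components. Equivariant multiplicities.
\end{abstract}

\section{Introduction}

Let $1\le q\le n-2$. A foliation of degree two and codimension $q$ on $\PP^n$ is defined by a $q$-form $\omega$ on $\CC^{n+1}$, whose coefficients are cubic forms without a common factor, such that
\begin{enumerate}
\item (projectivity) $i_R\omega=0$, where $R$ is the radial vector field;
\item (integrability) away from its zeros, $\omega$ is locally decomposable and its kernel is involutive.
\end{enumerate}
Let $\mathcal F(q,n)$ be the closure of the set of these forms in $\PP(H^0(\Omega^q_{\PP^n}(q+3)))$. It has the following irreducible components; see \cite{CL} for $q=1$, and \cite{CM} with its references in general.
\begin{enumerate}
\item \emph{Linear pull-backs} $\mathcal S$, coming from degree two foliations by curves on $\PP^{q+1}$.
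\item \emph{Rational} $\mathcal R(1^q,3)$ and $\mathcal R(1^{q-1},2,2)$. Here $\omega=i_R(df_0\wedge\dots\wedge df_q)$, with the $f_i$ of the indicated degrees.
\item \emph{Logarithmic} $\mathcal L(1^{q+1},2)$ and $\mathcal L(1^{q+3})$, given by logarithmic forms with poles of the indicated degrees.
\item \emph{Exceptional} $E_\lambda$, one for each partition $\lambda$ of $q+3$ with at most $q$ parts. The general member is a linear pull-back of the foliation on $\PP^{q+2}$ generated by vector fields $S,N$ with $[S,N]=N$, where $N$ has Jordan type $\lambda$.
\end{enumerate}
For the partition with one part we write $E(q,n)$. The component $E(1,3)$ is the exceptional component of Cerveau and Lins Neto \cite{CL}. The orbit closures $E(q,n)$ are due to Cukierman and Pereira \cite{CP}, and the description by partitions to Pereira and dos Santos \cite{PS}. Corr\^ea and Muniz \cite{CM} found a further family, related to null-correlation bundles, which appears for $q\ge5$.

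The degrees of several rational components were found in \cite{CPV}, and those of the linear pull-back components of codimension one in \cite{FV}. In his thesis \cite{Ro}, and with Vainsencher in \cite{RV}, Rossini obtained
$$\deg E(1,3)=168208 .$$
That proof resolves a rational map by four blowups and sums Bott's formula by computer. The boundary of $E(1,3)$ is described in \cite{AC}. We know of no computation of the degree of an exceptional component with $q\ge2$.

We compute all of them. Put $m=q+3$ and
$$F=-\frac{(a-b)^2}{2ab}\,(a+b+z_1+\dots+z_m)^{m(n+1)-3}\,
\frac{\prod_{j>i+1}(a+b+z_i-z_j)}{\prod_{i<j}(a+z_i-z_j)(b+z_i-z_j)} .$$
Let $\tau_i$ be the substitution $(z_i,a,b)\mapsto(z_i-s,\,a+s,\,b+s)$. Theorem~\ref{main} gives
\begin{equation}\label{intro}
\deg E(q,n)=[z_1^n\cdots z_m^n\,a^{-1}b^{-1}s^0]\ \prod_{i<j}(z_i-z_j)\Big(F-\sum_{i=1}^m\tau_iF\Big),
\end{equation}
and a formula of the same shape for every $E_\lambda$ and for $\mathcal L(1^{q+3})$. Formula \eqref{intro} returns $168208$ for $E(1,3)$, and
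$$\deg E(2,4)=21\,680\,930\,800 .$$

Our parameter space records the Lie algebra of the foliation instead of a first integral. In Section~2 we show that one blowup resolves the map to $\omega$, whatever $q$ is. The parameter space is a cone in the directions transverse to the center, so the Segre class of the center can be read from an equivariant class. We compute this class in Section~3. Section~4 deals with the other families and concludes, in Theorem~\ref{all}, that every component of $\mathcal F(q,n)$ is accounted for.

\subsection{Notation and conventions}

We write $S_d$ for the space of forms of degree $d$ on $\CC^{n+1}$. Projective bundles and Grassmannians $\Gr(k,\cdot)$ parametrize subspaces. We put
$$z_{ij}=z_i-z_j,\qquad \Delta=\prod_{i<j}z_{ij},\qquad \bar\Delta=\prod_{i<j}z_{ji},\qquad z^n=z_1^n\cdots z_m^n .$$
Square brackets in front of a rational function extract a coefficient. A linear factor of the denominator is expanded in descending powers of $s$ if it involves $s$, and otherwise in descending powers of $a$ or of $b$, whichever it involves.

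We use \cite[Proposition 4.4]{Fu} several times. Let a generically injective rational map from a projective variety $\YY$ of dimension $D$ be given by a linear system of class $H$ with base scheme $\BB$. Then its image has degree
\begin{equation}\label{fulton}
\int_\YY H^D-\int_\BB(1+H)^D\cap s(\BB,\YY).
\end{equation}

\section{Description of the Exceptional Components}

\subsection{Associated Lie algebras}

Let $V=\CC^m$, with $m=q+3\ge4$, and let $\g=\mathfrak{sl}(V)\cong\operatorname{End}(V)/\CC$ be the algebra of vector fields on $\PP(V)$. Consider
$$K=\{(t,S,N)\in\CC\oplus\g\oplus\g:\ N\text{ is nilpotent},\ [S,N]=tN\}.$$
Let $K_\lambda$ be the closure of the locus where $N$ has Jordan type $\lambda=(\lambda_1,\dots,\lambda_r)$. A \emph{string} is a finite sequence $c,\,c-t,\,c-2t,\dots$

\begin{lemma}\label{strings}
The $K_\lambda$ are the irreducible components of $K$, and each has dimension $m^2$. At every point of $K_\lambda$, the spectrum of $S$, with multiplicities, is a union of strings of lengths $\lambda_1,\dots,\lambda_r$.

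At a general point, $t\ne0$, the eigenvalues of $S$ are distinct, and eigenvalues in different strings do not differ by $t$. Moreover, $N$ kills the first eigenline of each string and maps every other eigenline onto the preceding one.
\end{lemma}

\begin{proof}
A nilpotent $N$ lies in $[\g,N]$. So the solutions $(t,S)$ form a vector space of dimension one more than the centralizer of $N$. The locus of type $\lambda$ is therefore a vector bundle over the orbit of $N$, of total dimension $\dim\g+1=m^2$.

The triples described in the second paragraph have type $\lambda$. They depend on $(m^2-m)+r+(m-r)=m^2$ parameters, coming from the eigenlines, from $t$ and the spectrum, and from $N$. Hence they are dense in $K_\lambda$. Being a union of strings of given lengths is a closed condition, because it describes the image of a linear space under a finite map.
\end{proof}

Suppose that $r\le q$, that is, $\operatorname{rank}N\ge3$. Let $\A_\lambda\subset\Gr(2,\g)$ be the closure of the set of planes $\langle S,N\rangle$ with $(t,S,N)$ general in $K_\lambda$. Such a plane determines its derived algebra $\CC N$, so $\dim\A_\lambda=m^2-3$.

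Let $\A_0\subset\Gr(2,\g)$ be the variety of abelian subalgebras. Commuting pairs in $\g$ form an irreducible variety of dimension $m^2+m-2$, whose general point is simultaneously diagonalizable \cite{MT}. So $\A_0$ is irreducible of dimension $m^2+m-6$.

From now on $\A$ denotes one of the varieties $\A_\lambda$, $\A_0$.

\subsection{Construction of a parameter space}

To a plane $\h=\langle A,B\rangle$ attach the $q$-form $\omega_\h=i_Ri_Ai_B\,\mathrm{vol}$ on $V$. It vanishes at $x$ exactly when $x\wedge Ax\wedge Bx=0$.

Let $\XX$ be the Grassmannian of rank $m$ quotients $\pi:\CC^{n+1}\to\mathcal V$. Let $\YY\subset\Gr(2,\mathfrak{sl}(\mathcal V))$ be the bundle over $\XX$ with fiber $\A$. Its dimension is
\begin{equation}\label{D}
D=m(n+1)-3\ \text{ for }\A_\lambda,\qquad D=m(n+2)-6\ \text{ for }\A_0 .
\end{equation}
The closure of the image of the rational map $\omega:(\pi,\h)\mapsto\pi^*\omega_\h$ is $E_\lambda$, respectively $\mathcal L(1^{q+3})$.

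Let $z_1,\dots,z_m$ be the Chern roots of $\mathcal V$, and let $a,b$ be those of the dual of the tautological bundle $\h$. Since $\pi^*\omega_\h$ is linear in $\det\h\otimes\det\mathcal V^\vee$, the map is given by a linear system of class
$$H=a+b+z_1+\dots+z_m .$$

\begin{proposition}\label{inj}
The map $\omega$ is generically injective.
\end{proposition}

\begin{proof}
The zeros of $\omega_\h$ are the eigenvectors of the nonzero elements of $\h$. For general $\h\in\A_\lambda$, every $S+cN$ is conjugate to $S$. So the zeros in $\PP(V)$ consist of $\PP(\ker N)$ and a set of dimension at most one. For general $\h\in\A_0$ they form a union of lines.

In both cases the zeros have codimension at least two, so the tangent sheaf of the foliation is $\h\otimes\mathcal O$. Its twist by $\mathcal O(-1)$ has no sections. Hence $\ker\pi$ is the space of constant vector fields annihilating $\pi^*\omega_\h$. Then $\h$ is recovered as the space of sections of the tangent sheaf.
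\end{proof}

\subsection{Indeterminacies of $\omega$}

It suffices to work in one fiber $\A$. Let $\OO\subset\Gr(2,\g)$ be the set of planes $\Hom(V/L',L)$, where $L\subset L'\subset V$, $\dim L=1$ and $\dim V/L'=2$. It is a closed orbit of $GL(V)$, isomorphic to a flag variety. We write $\ell\otimes v$ for the endomorphism $x\mapsto\ell(x)v$.

\begin{lemma}\label{base}
For $\h\in\A$, we have $\omega_\h=0$ if and only if $\h\in\OO$.
\end{lemma}

\begin{proof}
Clearly $\omega_\h=0$ on $\OO$. Conversely, if $\omega_\h=0$, then $B=fA$ on $\PP(V)$ for a nonconstant rational function $f$. So each of $A$ and $B$ vanishes on a hypersurface, and hence has rank one modulo scalars. As the two vector fields are proportional, $A=\ell\otimes v$ and $B=\ell'\otimes v$ with the same $v$.

If $\ell(v)=\ell'(v)=0$, then $\h\in\OO$. Otherwise we may assume $\ell(v)=1$ and $\ell'(v)=0$, so that $[A,B]=B$. Then $\A=\A_\lambda$. The derived algebra varies continuously among nonabelian planes, so $(1,A,B)\in K_\lambda$. But the spectrum of $A$ is $(1,0,\dots,0)$ up to translation. By Lemma~\ref{strings} this forces $r\ge m-1$, which was excluded.
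\end{proof}

Let $e_1,\dots,e_m$ be the basis of $V$, with coordinates $x_i$. Let $T$ be the diagonal torus and $V'=\langle e_2,\dots,e_m\rangle$. Represent elements of $\g$ by matrices with upper left entry zero. The standard chart of $\Gr(2,\g)$ centered at $\h_0=\langle x_2\otimes e_1,x_3\otimes e_1\rangle\in\OO$ consists of the planes spanned by
$$A=\begin{pmatrix}0&\ell\\u&A'\end{pmatrix},\qquad
B=\begin{pmatrix}0&\ell'\\u'&B'\end{pmatrix},\qquad
\ell\equiv x_2,\ \ \ell'\equiv x_3\pmod{x_4,\dots,x_m}.$$
The tangent space to $\OO$ is spanned by the variations of $\ell,\ell'$ and by the space $\Theta$ of pairs
$$(A',B')=\big(x_2\otimes w+x_2(w)I,\ x_3\otimes w+x_3(w)I\big),\qquad w\in V'.$$
In the space of all pairs $(A',B')$, choose a $T$-stable complement $\Xi_1$ to $\Theta$ containing the pairs of scalar matrices. The conditions $\ell=x_2$, $\ell'=x_3$, $(A',B')\in\Xi_1$ define a $T$-stable linear slice $\Xi$ transverse to $\OO$. Put $\Sigma=\A\cap\Xi$, as a scheme.

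The subgroup $\operatorname{diag}(c^{-1},1,\dots,1)$ acts on $\Xi$ with weight $1$ on $(A',B')$ and weight $2$ on $(u,u')$. This grades the coordinate ring $\CC[\Sigma]$.

\begin{lemma}\label{cone}
The ring $\CC[\Sigma]$ is generated in degree one. The base ideal of $\omega$ contains elements of degree one with no common zero on $\Sigma\setminus\{\h_0\}$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $[A,B]=\alpha A+\beta B+\gamma I$ for regular functions $\alpha,\beta,\gamma$. The upper right block reads $x_2B'-x_3A'=\alpha x_2+\beta x_3$, so $\alpha$ and $\beta$ are linear in $(A',B')$. Put $P=x_3\otimes u-x_2\otimes u'$. The diagonal blocks give $\gamma=-\operatorname{tr}P$ and
$$P+(\operatorname{tr}P)I=\alpha A'+\beta B'-[A',B'] .$$
The left side is an injective linear function of $(u,u')$. So $u$ and $u'$ are quadratic polynomials in $(A',B')$, which proves the first claim.

For $x\in V'$, the component of $x\wedge Ax\wedge Bx$ in $e_1\wedge\bigwedge^2V'$ is, up to sign,
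$$e_1\wedge x\wedge(x_2\cdot B'x-x_3\cdot A'x).$$
Its coefficients belong to the base ideal and have degree one. Suppose that they vanish at a point of $\Sigma$. Then $x_2\cdot B'x-x_3\cdot A'x=c(x)\,x$ for a linear form $c$. This form vanishes on $x_2=x_3=0$, say $c=c_2x_2-c_1x_3$. It follows that
$$A'=c_1I+x_2\otimes w,\qquad B'=c_2I+x_3\otimes w$$
for some $w\in V'$, and $w=0$ by the choice of $\Xi_1$.

With these $A',B'$, the values $u=u'=0$ give a subalgebra. By the first paragraph they are the only possible values. So the point is $\langle(x_2-c_1x_1)\otimes e_1,\ (x_3-c_2x_1)\otimes e_1\rangle$, and Lemma~\ref{base} gives $c_1=c_2=0$.
\end{proof}

\subsection{Summary}

Let $\BB\subset\YY$ be the subbundle with fiber $\OO\cap\A$.

\begin{theorem}\label{integral}
The blowup of $\YY$ along $\BB$ resolves $\omega$, and the degree of the image is given by \eqref{fulton}. The fiber at $\h_0$ of the normal cone of $\BB$ is $T$-equivariantly isomorphic to $\Sigma$, with homotheties acting as $\operatorname{diag}(c^{-1},1,\dots,1)$.
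\end{theorem}

\begin{proof}
Let $G^-$ be the unipotent radical of the parabolic subgroup opposite to the stabilizer of $\h_0$. The action map $G^-\times\Xi\to\Gr(2,\g)$ is $T$-equivariant and \'etale at $(1,\h_0)$. Near that point, the preimages of $\A$ and $\OO$ are $G^-\times\Sigma$ and $G^-\times\{\h_0\}$.

By Lemma~\ref{cone}, $\Sigma$ is its own tangent cone, and the base ideal pulls back to the ideal of the exceptional divisor on the blowup of the vertex. Hence the base scheme and $\BB$ have the same Segre class in $\YY$. Now apply Proposition~\ref{inj}.
\end{proof}

\section{Calculation of the Degree}

\subsection{Action of a torus}

Let a torus act on a vector space with nonzero weights. The \emph{equivariant multiplicity} $\eps(Z)$ of an invariant cycle $Z$ is its equivariant class divided by the product of the weights. It does not depend on the embedding. Under a proper map it is computed by summing over the fixed points upstairs \cite[\S4]{Br}.

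Suppose that $Z$ is a cone in a space with weights $w_i$, and that $Q(z,s)$ is its class when homotheties of weight $s$ are included. Then $\PP(Z\oplus1)$ has class $Q(z,\zeta)$, where $\zeta$ is the hyperplane class. Pushing forward $\sum_k\zeta^kQ(z,\zeta)$ shows that the equivariant Segre class of $Z$ is
\begin{equation}\label{segre}
Q(z,1)\Big/\prod_i(1+w_i).
\end{equation}
This is the equivariant multiplicity at $s=1$.

Let $T\times(\CC^*)^2$ act on $\CC\oplus\g\oplus\g$ with weights $a$, $a+z_{ij}$ and $b+z_{ij}$ on the three summands. Let $C\subset\g\oplus\g$ be the closure of the set of bases of the planes in $\A$. The independent pairs form the frame bundle of $\Gr(2,\g)$. So the equivariant class of $C$, with $z,a,b$ read as Chern roots, is the class of $\YY$.

For a rational function $f$, put $\Sym f=\sum_{w\in\mathfrak S_m}w(f/\bar\Delta)$, where $w$ permutes the $z_i$. This is Bott's formula on the variety of complete flags.

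\subsection{Contributions of the flags}

Given a partition $\mu=(\mu_1,\dots,\mu_k)$ of $m$, cut $\{1,\dots,m\}$ into consecutive blocks of sizes $\mu_1,\dots,\mu_k$. Let $J(\mu)$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Define
$$\kappa=\prod_{i<j}\frac{a+b+z_{ij}}{(a+z_{ij})(b+z_{ij})},\qquad
\kappa_\mu=\frac{\kappa}{\prod_{i\in J(\mu)}(a+b+z_{i,i+1})},\qquad
f_\mu=\frac{a^{-k}-b^{-k}}{b-a}\,\kappa_\mu .$$
Write the monomial symmetric function $\mathsf m_\lambda$ in terms of power sums, $\mathsf m_\lambda=\sum_\mu c_{\lambda\mu}\mathsf p_\mu$, and set
\begin{equation}\label{g}
g=\sum_\mu c_{\lambda\mu}f_\mu\ \text{ for }\A_\lambda,\qquad
g=\frac{\kappa}{m!\,(ab)^{m-1}}\ \text{ for }\A_0 .
\end{equation}
For instance, $g=f_{(m)}$ if $\lambda=(m)$, and $g=f_{(4,1)}-f_{(5)}$ if $\lambda=(4,1)$.

\begin{proposition}\label{class}
We have $\eps(C)=\Sym g$.
\end{proposition}

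For $\A_0$ this is a known formula for the commuting variety; see \cite{GZ}. The idea of discarding equations along simple roots, and the kernel $\kappa_{(m)}$, come from Negu\c t's work on shuffle algebras; see \cite{GN}. The same passage from power sums to monomial functions occurs for Hilbert schemes of points \cite[Chapter 9]{Na}.

\begin{proof}
Let $\mathfrak b\supset\mathfrak n$ be the upper and strictly upper triangular matrices in $\g$. Consider the modules over the Borel subgroup
\begin{align*}
\mathfrak r_\mu&=\{(t,S)\in\CC\oplus\mathfrak b:\ S_{ii}-S_{i+1,i+1}=t\text{ for }i\in J(\mu)\},\\
\mathfrak n_\mu&=\{X\in\mathfrak n:\ X_{i,i+1}=0\text{ for }i\in J(\mu)\}.
\end{align*}
Let $Z_\mu$ be the total space of the bundle with fiber $\mathfrak r_\mu\oplus\mathfrak n$ over the flag variety. It maps properly to $\CC\oplus\g\oplus\g$. The expression $[S,N]-tN$ is a section, over $Z_\mu$, of the bundle with fiber $\mathfrak n_\mu$.

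Put $\nu=\binom m2$. The localized top Chern class of this section has dimension $(3\nu+k)-(\nu-m+k)=m^2$. Its push-forward is supported on $K$. By Lemma~\ref{strings} it equals $\sum_\lambda L_{\mu\lambda}[K_\lambda]$ for some integers $L_{\mu\lambda}$, where $\lambda$ runs over all partitions of $m$. Localization gives
\begin{equation}\label{L}
\Sym(a^{-k}\kappa_\mu)=\sum_\lambda L_{\mu\lambda}\,\eps(K_\lambda).
\end{equation}

We compute $L_{\mu\lambda}$ over a general point of $K_\lambda$. Where $S\in\mathfrak b$ has distinct eigenvalues $s_i$, a unique upper unitriangular matrix diagonalizes it. After this change of basis the equations become
$$(s_i-s_j-t)\,N_{ij}=0\qquad(i<j),$$
with the pairs $(i,i+1)$, $i\in J(\mu)$, omitted. By Lemma~\ref{strings}, exactly one factor of each equation vanishes at our points. The vanishing forms $s_i-s_j-t$, together with those defining $\mathfrak r_\mu$, correspond to pairs of consecutive members of the strings. So they are linearly independent. Thus the zero scheme is smooth of dimension $m^2$ at these points, and $L_{\mu\lambda}$ is their number.

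Such a point is an ordering of the eigenlines in which every string appears in its own order, and every block is a run of consecutive members of one string. This amounts to assigning the blocks to the strings so that the sizes assigned to the $j$-th string add up to $\lambda_j$. The number of assignments is the coefficient of $\mathsf m_\lambda$ in $\mathsf p_\mu$. Hence $(c_{\lambda\mu})$ inverts \eqref{L}.

Now let $\A=\A_\lambda$. Forgetting $t$ is finite on $K_\lambda$, because $t$ is a difference of eigenvalues of $S$. Let $B_2\subset GL_2$ be the group of changes of basis that preserve $\CC N$. Then $GL_2\times_{B_2}K_\lambda\to C$ is proper and birational. Localization on $GL_2/B_2=\PP^1$ gives
$$\eps(C)=\frac{\eps(K_\lambda)(a,b)-\eps(K_\lambda)(b,a)}{b-a}=\Sym g .$$

For $\A_0$, use the bundle with fiber $\mathfrak b\oplus\mathfrak b$ and the section $[A,B]\in\mathfrak n$. The expected dimension is $m^2+m-2=\dim C$. A general commuting pair preserves $m!$ flags, and at each of them the equations are $(s_i-s_j)B_{ij}=0$. So the push-forward is $m!\,[C]$.
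\end{proof}

\subsection{Sum of the contributions}

\begin{theorem}\label{main}
Let $q\ge1$, $n\ge q+2$ and $m=q+3$. With $D$ as in \eqref{D} and $g$ as in \eqref{g}, put
$$F=-\tfrac12(a-b)^2(a+b+z_1+\dots+z_m)^D\,g .$$
Then the degree of $E_\lambda$, respectively of $\mathcal L(1^{q+3})$, is
$$[z^na^{-1}b^{-1}s^0]\ \Delta\cdot\Big(F-\sum_{i=1}^m\tau_iF\Big).$$
In particular, \eqref{intro} holds.
\end{theorem}

\begin{proof}
We evaluate the two terms of \eqref{fulton}. We use two standard consequences of Bott's formula. On a Grassmann bundle of planes in a bundle with Chern roots $\gamma$, the push-forward of $P(a,b)$ is
$$[a^{-1}b^{-1}]\ \frac{-\frac12(a-b)^2P(a,b)}{\prod_\gamma(a+\gamma)(b+\gamma)} .$$
For symmetric $P$, we have $\int_\XX P(z)=\frac1{m!}[z^n]\,\Delta\bar\Delta P$.

By Proposition~\ref{class},
$$\tilde F:=\sum_w\operatorname{sgn}(w)\,w(F)=-\tfrac12(a-b)^2H^D\,\bar\Delta\,\eps(C).$$
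Therefore
\begin{equation}\label{first}
\int_\YY H^D=\frac1{m!}\,[z^na^{-1}b^{-1}]\ \Delta\tilde F .
\end{equation}

For the second term we localize on $\OO$. The fixed points are $\langle x_j\otimes e_i,x_k\otimes e_i\rangle$, with $i,j,k$ distinct and $\{j,k\}$ unordered. At such a point $a=z_{ji}$ and $b=z_{ki}$, and the Euler class of $\OO$ is
$$e=\prod_{l\ne i}z_{li}\prod_{l\ne i,j,k}z_{jl}z_{kl}.$$
Let $\operatorname{Res}_{jk}$ denote the double residue at these values of $a$ and $b$. The tangent weights of $\Gr(2,\g)$ are the weights of $\g\oplus\g$ with $a+z_{ij}$, $b+z_{ik}$, $a-b$ and $b-a$ removed. So the slice at this point has equivariant multiplicity
$$\eps(\Sigma)=e\cdot\operatorname{Res}_{jk}\big(-(a-b)^2\eps(C)\big).$$

By Theorem~\ref{integral}, including homotheties of weight $s$ amounts to replacing $z_i$ by $z_i-s$. By \eqref{segre}, the point therefore contributes
$$\frac1e\,[s^0]\ (H+s)^D\,\tau_i\eps(\Sigma).$$
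The substitution $\tau_i$ fixes $a+z_{ij}$ and $b+z_{ik}$, so it commutes with the residue. Also $\tau_iH=H+s$ and $\tau_ie/e=\tau_i\bar\Delta/\bar\Delta$. The contribution is thus
$$\frac2{\bar\Delta}\operatorname{Res}_{jk}\,[s^0]\,\tau_i\tilde F .$$

The function $[s^0]\,\tau_i\tilde F$ is a polynomial divided by $\prod_{j\ne i}(a+z_{ij})(b+z_{ij})$. The polynomial is symmetric in $a,b$ and divisible by $(a-b)^2$, so the residues with $j=k$ vanish. Hence twice the sum over the pairs $\{j,k\}$ is the sum of all residues, which is the coefficient of $a^{-1}b^{-1}$. Integrating over $\XX$, we obtain
\begin{equation}\label{second}
\int_\BB(1+H)^D\cap s(\BB,\YY)=\frac1{m!}\,[z^na^{-1}b^{-1}s^0]\ \Delta\sum_i\tau_i\tilde F .
\end{equation}
The operator $\sum_i\tau_i$ commutes with $\mathfrak S_m$, and $\Delta$ is alternating. So the $m!$ terms of $\tilde F$ contribute equally to \eqref{first} and to \eqref{second}. Subtracting gives the theorem.
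\end{proof}

The two examples below are finite evaluations of Theorem~\ref{main}; we record the intermediate results. In both, $\XX$ is a point. Write $h=a+b$, $u=ab$, $v=h^2-u$ and
$$\rho(y)=y(h-y)\big(y^2-(a-b)^2\big)\big((h-y)^2-(a-b)^2\big).$$

\begin{example}
For $E(1,3)$, taking $z=(0,a,b,y)$ at $\h_0$,
$$\eps(C)|_{z=0}=\frac{8h^3(3v^3+h^2u^2)}{u^{13}},\qquad
\eps(\Sigma)=\frac{4h(4h-3y)}{u(2a-b)(2b-a)\rho(y)} .$$
The terms \eqref{first} and \eqref{second} give
$$\deg E(1,3)=556192-387984=\mathbf{168208},$$
in agreement with \cite{Ro,RV}.\hfill$\square$
\end{example}

\begin{example}
For $E(2,4)$, take $z=(0,a,b,y,y')$ at $\h_0$, and put $c=y+y'$, $d=yy'$. Then
$$\eps(C)|_{z=0}=\frac{20h^4(6v^6+9v^3h^2u^2-h^4u^4)}{u^{21}},$$
$$\eps(\Sigma)=\frac{10h^2Q}{u(2a-b)(2b-a)\big(a^2-(y-y')^2\big)\big(b^2-(y-y')^2\big)\rho(y)\rho(y')},$$
where
$$Q=12h^4-8h^3c+h^2(45d-12c^2-14u)+hc(8c^2-27d+14u)+d(21d-6c^2-12u).$$
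This gives
$$\deg E(2,4)=41\,091\,045\,600-19\,410\,114\,800=\mathbf{21\,680\,930\,800}.$$
\hfill$\square$
\end{example}

\section{The Remaining Components}

Here we replace $\omega$ by the closed $(q+1)$-form $\Omega=d\omega$, which has quadratic coefficients. Since $i_R\Omega=(q+3)\omega$, degrees are unchanged. On $\Gr(k,S_1)$, let $U$ be the tautological subbundle and $M=S_1/U$. Let $\nu_U$ be a generator of $\det U$, viewed as a constant $k$-form, and let $d_M$ be the differential modulo $dU$.

\subsection{Pull-back, rational and logarithmic components}

The arguments of this subsection follow \cite{CPV,FV}. We claim no novelty for (i) and (ii), or for (iv) when $q=1$.

\begin{proposition}\label{classical}
The following formulas hold, with $k=q+2,\ q,\ q+1,\ q-1$ respectively.
\begin{align*}
\text{\rm(i)}&&\deg\mathcal S&=\int_{\Gr(k,S_1)}\frac{c(U\otimes\det U)}{c(\Sym^2U\otimes\bigwedge^{q+1}U)},\\
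\text{\rm(ii)}&&\deg\mathcal R(1^q,3)&=\int_{\Gr(k,S_1)}\frac{c(\Sym^3U\otimes\det U)}{c(S_3\otimes\det U)},\\
\text{\rm(iii)}&&\deg\mathcal L(1^{q+1},2)&=\int_{\PP(U\otimes\bigwedge^qU)}\frac{c(\Sym^2U\otimes\mathcal O(-1))}{c(\Sym^2U\otimes\det U)\,c(S_2\otimes\mathcal O(-1))},\\
\text{\rm(iv)}&&\deg\mathcal R(1^{q-1},2,2)&=\int_\YY H^D-\int_\BB(1+H)^D\,\frac{c(T\BB)}{c(T\YY)} .
\end{align*}
In {\rm(iv)}, $\YY$ is the bundle $\Gr(2,S_2/\Sym^2U)$, with tautological bundle $\mathcal T$ and dimension $D$, and $H=-c_1(U)-c_1(\mathcal T)$. The variety $\BB$ is the bundle $\Gr(2,\Sym^2U'/\Sym^2U)$ over the flags $U\subset U'\subset S_1$ with $\dim U'=q$.
\end{proposition}

\begin{proof}
In the first three cases we exhibit a subbundle $\mathcal W$ of the trivial bundle of forms such that $\PP(\mathcal W)$ maps birationally onto the component. The degree is then $\int1/c(\mathcal W)$.

(i) Take the kernel of the surjection $d:\Sym^2U\otimes\bigwedge^{q+1}U\to U\otimes\det U$. For general $\Omega$, the space $U$ is the smallest space of variables in which $\Omega$ can be written.

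(ii) Take the forms $\nu_U\wedge df$ with $f\in S_3/\Sym^3U$. For general $\Omega$ we have $U=\{\ell\in S_1:d\ell\wedge\Omega=0\}$.

(iii) Elements $\eta\in U\otimes\bigwedge^qU$ are contractions of $\nu_U$ with linear vector fields. Diagonalizing a general such field shows that the component is the closure of the set of forms $d(Q\eta)$, $Q\in S_2$. Put
$$\mathcal W_\eta=d(S_2\,\eta)+(\Sym^2U)\,\nu_U .$$
For general $\eta$ the second summand is $d((\Sym^2U)\eta)$, so it lies in the first. For every $\eta\ne0$, the image of $d(Q\eta)$ in $S_2\otimes M\otimes\bigwedge^qU$ is $d_MQ\otimes\eta$, which vanishes only for $Q\in\Sym^2U$. So $\mathcal W$ is a subbundle, an extension of $(S_2/\Sym^2U)\otimes\mathcal O(-1)$ by $\Sym^2U\otimes\det U$.

The values of a general $\Omega$ span $\bigwedge^qU\wedge S_1$: take $\eta=i_R\nu_U$ and $Q$ the sum of the squares of complementary variables. As $\dim M\ge2$, this is a proper subspace of $\bigwedge^{q+1}S_1$. Its stabilizer is therefore the maximal parabolic subgroup fixing $U$. Thus $\Omega$ determines $U$, and then $d_MQ\otimes\eta$ determines $\eta$ up to scale.

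(iv) Send $(U,\langle Q_1,Q_2\rangle)$ to $\Omega=\nu_U\wedge dQ_1\wedge dQ_2$. For general data the zeros of $\Omega$ have codimension at least two. Then $df\wedge\Omega=0$ implies that $d_Mf$ is a combination of the $d_MQ_i$ with polynomial coefficients. Applied to linear and quadratic $f$, this recovers $U$ and the pencil.

At a base point, $d_MQ_1$ and $d_MQ_2$ are linearly independent vectors of linear forms that are everywhere proportional. Hence $d_MQ_i=\ell_i\,d_My$ for one linear form $y$ and independent linear forms $\ell_1,\ell_2$. This says that $Q_i\in\Sym^2U'$, where $U'=U+\CC y$. Since $U'/U$ is the span of the values of the $d_MQ_i$, the base locus is an embedded copy of $\BB$.

By homogeneity we may fix $U$ when computing tangent spaces. A first order deformation $Q_i+\epsilon R_i$ stays in the base scheme only if $\ell_1dR_2\equiv\ell_2dR_1$ modulo $dU'$. Then $R_i\equiv\ell_iy'$ modulo $\Sym^2U'$, for a linear form $y'$. This deformation is tangent to $\BB$: replace $y$ by $y+\epsilon y'$. So the base scheme is the smooth variety $\BB$, and \eqref{fulton} applies.
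\end{proof}

\subsection{The null-correlation component}

Assume $q\ge5$ and take $k=4$. For $x\in\PP(U^\vee)$, put $\Pi_x=\bigwedge^2(x^\perp)\subset\bigwedge^2U$. Viewing elements of $\bigwedge^2U$ as constant $2$-forms, define
$$p:\textstyle\bigwedge^3(\bigwedge^2U)\to\Sym^2U\otimes\det U,\qquad
i_R\,p(\gamma_1\wedge\gamma_2\wedge\gamma_3)=i_R\gamma_1\wedge i_R\gamma_2\wedge i_R\gamma_3 .$$
Evaluated at $x$, the map $p$ is a nonzero multiple of the determinant on $\bigwedge^2U/\Pi_x$.

Let $\Lambda\subset\bigwedge^2U\oplus M$ have dimension $q$. Take the component of its Pl\"ucker vector in $\bigwedge^3(\bigwedge^2U)\otimes\bigwedge^{q-3}M$ and apply $p$. The result is a closed form
$$\Omega_\Lambda\in\Sym^2U\otimes\det U\otimes\textstyle\bigwedge^{q-3}M\ \subset\ S_2\otimes\bigwedge^{q+1}S_1 .$$
Where it is nonzero, its value over $x$ is the product of $\nu_U$ and a Pl\"ucker vector of $\Lambda_x$, the projection to $M$ of $\Lambda\cap(\Pi_x\oplus M)$. Let $\mathcal N$ be the closure of the set of classes of nonzero forms $\Omega_\Lambda$.

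Put $\Lambda'=\Lambda\cap\bigwedge^2U$, and let $\Lambda''$ be the projection of $\Lambda$ to $\bigwedge^2U$. Let $\CC^*$ act by scaling $\bigwedge^2U$. The weights occurring in the Pl\"ucker vector of $\Lambda$ are the integers from $\dim\Lambda'$ to $\dim\Lambda''$. So the GIT quotient of the bundle $\Gr(q,\bigwedge^2U\oplus M)$ at level $5/2$ is
$$\YY=\{(U,\Lambda):\ \dim\Lambda'\le2,\ \dim\Lambda''\ge3\}/\CC^* .$$
The action on this set is free. Hence $\YY$ is smooth and projective, of dimension
$$D=4(n-3)+q(n+3-q)-1 .$$

The fixed components of the action are the fiber products
$$\mathbb F_j=\Gr(j,\textstyle\bigwedge^2U)\times_{\Gr(4,S_1)}\Gr(q-j,M).$$
Denote their tautological bundles by $\Pi$ and $M_0$, and put
$$h=-c_1(\Pi)-c_1(M_0),\qquad\mathcal P=\Hom(M_0,\textstyle\bigwedge^2U/\Pi),\qquad\mathcal Q=\Hom(\Pi,M/M_0).$$
Let $\BB$ be the restriction of $\PP(\mathcal Q)$ to the locus of $\mathbb F_3$ where $\Pi=\bigwedge^2U'$ for a hyperplane $U'\subset U$. It embeds in $\YY$: to $f\in\mathcal Q$ attach the space $\Lambda\supset M_0$ such that $\Lambda/M_0$ is the graph of $f$.

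\begin{lemma}\label{nc}
We have $\mathcal N\subset\mathcal F(q,n)$. The map $\YY\dashrightarrow\mathcal N$ is birational, and its base scheme is $\BB$.
\end{lemma}

\begin{proof}
\emph{Birationality.} For general $\Lambda$, both $\Lambda'$ and the annihilator of $\Lambda''$ have dimension at most one and contain no nonzero decomposable vector. Then $\Lambda'\cap\Pi_x=0$ and $\Lambda''+\Pi_x=\bigwedge^2U$ for every $x$. So the closed decomposable form $\Omega_\Lambda$ vanishes exactly on $U^\perp$, and so does $i_R\Omega_\Lambda$. Thus it defines a foliation of degree two, and it determines $U$.

Put $M'=\Lambda\cap M$. Then $\Lambda/M'$ is the graph of a map $\psi:\Lambda''\to M/M'$ with kernel $\Lambda'$. The spaces $\Lambda''\cap\Pi_x$ form a vector bundle on $\PP^3$, which $\psi$ maps isomorphically onto the bundle with fibers $\Lambda_x/M'$. Taking sections over $\PP^3$, and over a line $l$, gives
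$$\bigcap_x\Lambda_x=M',\qquad\bigcap_{x\in l}\Lambda_x/M'=\psi\big(\Lambda''\cap\textstyle\bigwedge^2l^\perp\big).$$
So $\Omega_\Lambda$ determines $M'$, the smooth quadric of decomposable vectors in $\PP(\Lambda'')$, and the morphism induced by $\psi$ on this quadric. These determine $\Lambda''$ and, up to a scalar, $\psi$.

\emph{Base points.} The map $p$ kills a $3$-plane $\Pi$ exactly when $\Pi$ meets every $\Pi_x$ nontrivially. This means that the lines given by the decomposable vectors of $\Pi$ cover $\PP^3$. That happens exactly when $\PP(\Pi)$ is the plane of lines through a point, that is, when $\Pi=\Pi_x$ for some $x$.

View the weight three component of the Pl\"ucker vector of $\Lambda$ as a map on $\bigwedge^{q-3}M^\vee$. Its image is spanned by the Pl\"ucker vectors of the $3$-planes between $\Lambda'$ and $\Lambda''$. If $\dim\Lambda''\ge4$, two of these planes meet in dimension two, whereas distinct $\Pi_x$ meet in dimension one. So $\Omega_\Lambda=0$ if and only if $\Lambda''=\Pi_x$ for some $x$. This is the set $\BB$.

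\emph{Scheme structure.} Let $\Pi=\bigwedge^2U'$. Up to one-dimensional factors, both $\Pi^\vee$ and $\bigwedge^2U/\Pi$ are $U'$. The derivative $\dot p$ of $p$ on $\Hom(\Pi,\bigwedge^2U/\Pi)$ is the multiplication $U'\otimes U'\to\Sym^2U'$. Indeed, if $U'=\langle x_1,x_2,x_3\rangle$, then
$$p\big((x_j\wedge x_4)\wedge(x_3\wedge x_1)\wedge(x_1\wedge x_2)\big)=\pm\,x_1x_j\,\nu_U,$$
with a sign independent of $j$, and likewise after cyclic permutation.

Near a point of $\BB$, write $\Lambda$ as the graph of a map
$$\begin{pmatrix}\alpha&\beta\\f&\delta\end{pmatrix}:\ \Pi\oplus M_0\to(\textstyle\bigwedge^2U/\Pi)\oplus(M/M_0).$$
At the point itself, $\alpha=\beta=\delta=0$ and $f\ne0$. To first order, the components of $\Omega_\Lambda$ along $\det M_0$ and along $\bigwedge^{q-4}M_0\otimes M/M_0$ are $\dot p(\alpha)$ and $\pm\dot p(f\otimes\beta)$. The first vanishes only on the three-dimensional tangent space to $\{\Pi_x\}$. The second vanishes only for $\beta=0$, because a product of nonzero linear forms is nonzero. So the base scheme has the same tangent spaces as the smooth variety $\BB$.
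\end{proof}

\begin{theorem}\label{null}
For $q\ge5$ and $n\ge q+2$,
\begin{align*}
\deg\mathcal N={}&\sum_{j=0}^2(-1)^{\operatorname{rank}\mathcal Q}\int_{\mathbb F_j}\frac{(3-j+h)^D}{c(\mathcal P)\,c(\mathcal Q^\vee)}\\
&-\int_\BB\frac{(1+h)^D}{c(\mathcal P\otimes\mathcal O(-1))\;c(\Sym^2U'\otimes\det U\otimes\det\Pi^\vee)} .
\end{align*}
\end{theorem}

\begin{proof}
Apply \eqref{fulton} and Lemma~\ref{nc}. Let $t$ be the weight of the action. The class $H$ is induced by the equivariant class $3t-c_1(\Lambda)$, which restricts to $(3-j)t+h$ on $\mathbb F_j$.

By Kalkman's formula \cite{Ka}, the integral of a class over the quotient is the coefficient of $t^{-1}$ in the sum of its Bott contributions over the fixed components below the level. These are $\mathbb F_0,\mathbb F_1,\mathbb F_2$. Their normal bundles are $\mathcal P\oplus\mathcal Q$, with weights $t$ and $-t$. By homogeneity we may set $t=1$, which gives the first line.

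On $\BB$ we have $H=h$ and $t=c_1(\mathcal O(-1))$. The proof of Lemma~\ref{nc} identifies the normal directions with $\dot p(\alpha)$ and $\beta$. This gives the second line.
\end{proof}

\subsection{Completeness of the list}

The classification in \cite[Theorems A and B]{CM} is needed only here. It says that the general member of any component of $\mathcal F(q,n)$ not listed in the Introduction is a linear pull-back of a foliation $\mathcal G$ of the following kind:
\begin{itemize}
\item[$(*)$] the tangent sheaf of $\mathcal G$ is the reflexive pull-back, under a linear projection onto $\PP^3$, of $T\PP^3(-1)$ or of a null-correlation bundle.
\end{itemize}
It also says that, for $n=q+2$ and $q\ge5$, there is exactly one such further component. We relate $(*)$ to our parametrization.

\begin{lemma}\label{identify}
A degree two foliation satisfying $(*)$ lies in a rational component, or else $q\ge5$ and it lies in $\mathcal N$.
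\end{lemma}

\begin{proof}
Let $\mathcal G$ live on $\PP(V)$, and let $\pi:V\to W=\CC^4$ be the projection. Put $\Gamma=\bigwedge^2W$ in the first case. In the second, let $\Gamma\subset\bigwedge^2W$ be the kernel of the symplectic form. Then $T\mathcal G(-1)$ is the pull-back of the bundle with fibers $\Gamma_x=\Gamma\cap(x\wedge W)$.

The dual of this bundle has space of sections $\Gamma^\vee$, and its negative twists have no sections. So its pull-back also has space of sections $\Gamma^\vee$. The kernel of $\Omega$ is a complement to $R$ in $\ker\omega$, and hence embeds $T\mathcal G(-1)$ in $V\otimes\mathcal O$; see \cite[\S2.1]{CM}. Thus there is a linear map $\phi:\Gamma\to V$ with $\ker\Omega(v)=\phi(\Gamma_{\pi v})$ for general $v$.

Put $Z=\phi(\Gamma)$. Then $\Omega=\nu_{Z^\perp}\wedge\theta$, where $\theta$ is a form of degree $3-\dim\ker\phi$ along the translates of $Z$, closed on each of them. Its coefficients are quadrics without a common factor. If $\dim\ker\phi\ge2$, then $\theta$ must be a $1$-form. It is then the relative differential of a cubic, and $\mathcal G\in\mathcal R(1^q,3)$.

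For the other cases, note that a $1$-form along $Z$ with linear coefficients which annihilates $\ker\Omega$ is closed along $Z$. Indeed, its differential is constant, and vanishes on every $\phi(\Gamma_x)$ by integrability. The spaces $\bigwedge^2\Gamma_x$ span $\bigwedge^2\Gamma$, which is irreducible under $SL(W)$, respectively $Sp(W)$. We apply this to the forms
$$\eta_\tau(v):\ \phi(y)\mapsto\tau(\pi v\wedge y),\qquad\tau\in\textstyle\bigwedge^3W^\vee,$$
whenever they are well defined.

\emph{Case $\ker\phi=0$.} Every $\eta_\tau$ is closed, so $\pi\phi(y)\wedge y'=\pi\phi(y')\wedge y$ for all $y,y'\in\Gamma$. If $y$ and $y'$ are decomposable and define complementary planes, both sides must vanish. Varying $y'$ gives $\pi\phi(y)=0$. Hence $\pi(Z)=0$.

\emph{Case $\ker\phi=\CC y_0$, with $y_0$ decomposable.} There is a two-dimensional space of well-defined forms $\eta_\tau$, independent at a general point. They are relative differentials of quadrics. Their product is a constant multiple of $\theta$, since it has the same kernel and also has quadratic coefficients. So $\mathcal G\in\mathcal R(1^{q-1},2,2)$.

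\emph{Case $\ker\phi=\CC y_0$, with $y_0$ indecomposable.} The stabilizer of $y_0$ is $Sp_4=\mathrm{Spin}_5$, with vector representation $\bigwedge^2W/\CC y_0$ and spin representation $W$. The space $Z\cong\Gamma/\CC y_0$ is a nondegenerate subspace of the former, of dimension $5$ or $4$. Choose an orthonormal basis $u_i$ of $Z$, acting on $W$ by Clifford matrices $\gamma_i$.

The Pl\"ucker vector of $x\wedge W$ is quadratic in $x$ and equivariant. By Schur's lemma, $\theta(u_i,u_j)=\langle x,\gamma_i\gamma_jx\rangle$ up to a common constant, where $x=\pi v$ and $\langle\ ,\ \rangle$ is the invariant symplectic form. Put $w_i=\pi u_i$. For distinct $i,j,k$, closedness of $\theta$ reads
$$0=\gamma_i\gamma_jw_k+\gamma_j\gamma_kw_i+\gamma_k\gamma_iw_j=\gamma_i\gamma_j\gamma_k\,(\gamma_iw_i+\gamma_jw_j+\gamma_kw_k).$$
So any three of the vectors $\gamma_iw_i$ add up to zero. There are at least four of them, so all vanish. Again $\pi(Z)=0$.

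In the two cases where $\pi(Z)=0$, the inequality $\dim Z\le\dim\ker\pi$ gives $q\ge5$. Take $U=W^\vee$, so that $M=(\ker\pi)^\vee$. Let $\Lambda$ be the annihilator of the graph of $\phi$ in $\bigwedge^2W\oplus\ker\pi$. Then $\dim\Lambda=q$, and for general $x$ the form $\Omega_\Lambda$ is nonzero, with $\Lambda_x=\phi(\Gamma_x)^\perp$. Hence $\Omega_\Lambda$ is a constant multiple of $\Omega$.
\end{proof}

\begin{theorem}\label{all}
For all $1\le q\le n-2$, the degree of every irreducible component of $\mathcal F(q,n)$ is given by Theorem~\ref{main}, Proposition~\ref{classical} or Theorem~\ref{null}.
\end{theorem}

\begin{proof}
The rational families and $\mathcal N$ are preserved by linear pull-back. By the classification and Lemma~\ref{identify}, a component not listed in the Introduction is contained in $\mathcal N$. Since $\mathcal N$ is irreducible and lies in $\mathcal F(q,n)$, that component equals $\mathcal N$.
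\end{proof}

\subsection{A geometric interpretation of the degree}

Fix a point of $\PP^n$ and a $q$-dimensional subspace of its tangent space. The vanishing of $\omega$ on this subspace is a hyperplane condition, and no nonzero form satisfies all such conditions. So the degree of a $D$-dimensional component counts, with multiplicities, its foliations that fail to be transverse to $D$ general tangent $q$-planes. For example, there are $21\,680\,930\,800$ such foliations in $E(2,4)$ for $22$ general tangent planes of $\PP^4$.

The analogues of the exceptional component in degree three and higher \cite{CCGL,CP} are not covered by these arguments.

\end{document}
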